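\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{coro}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Unimodal random walks and the Ritt property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convolution powers of a strictly aperiodic probability on the integers behave well in $L^p$, $1<p<\infty$, exactly when its angular ratio is bounded. Much less is known for $p=1$, where the Ritt property was open even for symmetric unimodal laws. We prove that for every nondegenerate unimodal law, and more generally for laws with almost monotone tails, bounded angular ratio is equivalent to the Ritt property in $\ell^1$ and to the pointwise ergodic theorem in $L^1$. The same method shows that a L\'evy semigroup with radially monotone L\'evy measure is analytic on $L^1(\R^d)$ if and only if it satisfies the sector condition.
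\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a probability on $\Z$, and let $\mu^n$ be its $n$-th convolution power. Bellow, Jones and Rosenblatt \cite{BJR92,BJR94} proved that the ergodic averages with weights $\mu^n$ converge almost everywhere for functions in $L^p$, $p>1$, when the characteristic function of $\mu$ has bounded angular ratio. Losert \cite{Losert99,Losert01} showed that this condition is necessary. At the endpoint $p=1$ there are two basic questions. The first is whether the averages converge almost everywhere. The second is whether $\mu$ has the Ritt property
\begin{equation}\label{ritt}
\sup_{n\ge0}\,(n+1)\|\mu^{n+1}-\mu^n\|<\infty ,
\end{equation}
where $\|\cdot\|$ is the $\ell^1$ norm. This property is the discrete analogue of analyticity of a semigroup.

Convergence in $L^1$ is known for symmetric unimodal laws \cite{BJR94} and for centered laws with finite variance \cite{BC}. Further results on the two questions, by Wedrychowicz \cite{Wed}, Dungey \cite{Dungey}, Cuny \cite{Cuny}, and Gomilko and Tomilov \cite{GT18}, assume a second moment, bounds on derivatives of the characteristic function, or complete monotonicity of the weights $\mu(k)$. Cuny \cite[Section 1]{Cuny} left open whether \eqref{ritt} holds for every symmetric unimodal law.

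In this paper we answer Cuny's question, and we settle both endpoint questions for all unimodal laws, symmetric or not. For these laws, and for all laws with almost monotone tails, each of the two properties is equivalent to bounded angular ratio (Theorem \ref{main}). No moment, scaling or smoothness condition is imposed. The convolution powers, together with all their normalized differences in time, turn out to be dominated pointwise by the Hardy--Littlewood maximal function. We also prove the counterpart of \eqref{ritt} for L\'evy processes in $\R^d$ (Theorem \ref{levy}). We do not settle convergence in $L^1$ for arbitrary symmetric laws, whose tails may be very irregular.

The symmetric unimodal case has a short proof that shows where the factor $1/n$ comes from. Let $X,X_1,X_2,\dots$ be independent with law $\mu$, and put $S_n=X_1+\dots+X_n$. Fix $m\ge0$ and let $q(y)=\PP(-|y|<S_{2m}\le|y|)$. The law $\mu^{2m}$ is again symmetric and unimodal \cite[Chapter 4]{DJ}, so it is a mixture of uniform laws on symmetric intervals. Checking each such uniform law gives $\|(\delta_y-\delta_0)*\mu^{2m}\|\le2q(y)$. Since $\mu-\delta_0=-\frac12\E[(\delta_X-\delta_0)*(\delta_{-X}-\delta_0)]$, we get
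\[
\|\mu^{4m+1}-\mu^{4m}\|\le2\,\E[q(X)^2].
\]
Now let $G(x)=\PP(S_m<x)-\PP(S_m>x)$. Then $\E[G(S_{m+1})\mid X_i]=\sgn(X_i)q(X_i)$ for $i\le m+1$. These projections are centered and independent, and $|G|\le1$, so Bessel's inequality gives $(m+1)\E[q(X)^2]\le1$. As $\|\mu^{n+1}-\mu^n\|$ is nonincreasing in $n$, it follows that
\begin{equation}\label{eight}
\|\mu^{n+1}-\mu^n\|\le\frac{8}{n+1}
\end{equation}
for every symmetric unimodal $\mu$. Without symmetry the powers need not be unimodal, and a drift has to be controlled. Moreover, when the tails are very heavy, no deterministic length scale describes $S_n$. We will write $\mu^n$ as a mixture of laws that are smooth at a \emph{random} scale. The factor $1/n$ then comes from the exchangeability of the steps.

\section{Convolution powers}

\subsection{Some basic facts on majorants and uniform laws}

We keep the notation $X_i$ and $S_n$ for a general law $\mu$ on $\Z$, and we write $\varphi(\xi)=\E e^{i\xi X}$. The law $\mu$ has \emph{bounded angular ratio} if for some $A<\infty$
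\begin{equation}\label{bar}
|1-\varphi(\xi)|\le A\,(1-|\varphi(\xi)|)\qquad\text{for all }\xi\in\R .
\end{equation}
It is \emph{strictly aperiodic} if $|\varphi(\xi)|<1$ for $\xi\notin2\pi\Z$. For $r>0$ put
\[
h(r)=\E\big[1\wedge X^2/r^2\big],\qquad M(r)=\E\big[X\one_{\{|X|\le r\}}\big].
\]

For $a\in\ell^1(\Z)$ let
\[
a^*(k)=\sup_{|j|\ge|k|}|a(j)|,\qquad N(a)=\sum_{k\in\Z}a^*(k).
\]
This norm goes back to Beurling \cite{Beurling}, and $\|a\|\le N(a)$. If $|j|\ge|k|$, then for every $i$ one of $|i|$ and $|j-i|$ is at least $|k|/2$. Hence $(a*b)^*(k)\le a^*(\lceil|k|/2\rceil)\|b\|+b^*(\lceil|k|/2\rceil)\|a\|$, and summing over $k$ gives
\begin{equation}\label{algebra}
N(a*b)\le2N(a)\|b\|+2N(b)\|a\|\le4N(a)N(b).
\end{equation}
Let $\tau$ be an invertible measure preserving map of a $\sigma$-finite measure space. Write $a(\tau)f=\sum_ka(k)f\circ\tau^k$. Since $a^*=\sum_{l\ge0}c_l\one_{[-l,l]}$ with $c_l\ge0$ and $\sum_l(2l+1)c_l=N(a)$, we have
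\begin{equation}\label{domination}
|a(\tau)f|\le N(a)\,\mathcal Mf,\qquad\text{where}\quad \mathcal Mf=\sup_{l\ge0}\frac1{2l+1}\sum_{|k|\le l}|f\circ\tau^k| .
\end{equation}
The operator $\mathcal M$ is of weak type $(1,1)$ by the maximal ergodic theorem. For the shift on $\Z$ it is the Hardy--Littlewood maximal operator.

We write $\nabla a=(\delta_1-\delta_0)*a$. An \emph{interval of length} $L$ is a set of $L+1$ consecutive integers. The following estimate is standard, see \cite{BMM} for better constants. We include the short proof.

\begin{prop}\label{uniform}
Let $\rho$ be the law of an integer constant plus a finite sum of independent variables, uniform on intervals of lengths $L_i$. Let $T$ be its mean, and let $s=(1+\sum_iL_i^2)^{1/2}$. Then
\[
\|\nabla\rho\|\le\frac{180}{s},\qquad N(\rho)\le2+\frac{90\,(2|T|+1)}{s}.
\]
\end{prop}

\begin{proof}
The sequence $\rho$ is symmetric about $T$. It is log-concave, since convolution preserves log-concavity \cite[Chapter 4]{DJ}. Hence it is monotone on each side of $T$. Let $p=\rho(a)$ be its maximum. Then $\|\nabla\rho\|=2p$. Also $\rho^*(k)\le\rho(k)+\rho(-k)$ for $|k|\ge|T|$, so that $N(\rho)\le2+(2|T|+1)p$.

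It remains to show that $p\le90/s$. Put $j=\lceil2/p\rceil\le3/p$. By monotonicity $\rho(a\pm j)\le1/(j+1)\le p/2$. By log-concavity $\rho(a\pm k)\le p2^{-l}$ whenever $k\ge lj$. Therefore
\[
\frac1{12}\sum_iL_i^2\le\operatorname{Var}\rho\le2pj^3\sum_{l\ge0}(l+1)^22^{-l}=24pj^3\le\frac{648}{p^2}.
\]
Since $p\le1$, this gives $s^2\le7777/p^2$.
\end{proof}

\subsection{Laws with almost monotone tails}

We say that $\mu$ has \emph{almost monotone tails} if its support contains two consecutive integers, and there are $K\ge1$ and an integer $k_0\ge0$ such that
\begin{equation}\label{amt}
\mu(j)\le K\mu(k)\qquad\text{whenever}\quad j\ge k\ge k_0\quad\text{or}\quad j\le k\le-k_0 .
\end{equation}
The condition on the support implies strict aperiodicity, and it follows from \eqref{amt} when the support is infinite. Every unimodal law other than a point mass has almost monotone tails. The case $K=1$, $k_0=0$ is that of a unimodal law with mode $0$.

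The next proposition uses Khintchine's representation of a unimodal law as a mixture of uniform laws, see \cite{DJ}. Extracting a smooth part from each step is a familiar device in local limit theory, see for example \cite{DM}.

\begin{prop}\label{decomp}
Let $\mu$ have almost monotone tails. Then $X$ can be realized together with a random interval $I\ni X$ of length $L$, and a Bernoulli variable $\varepsilon$ independent of $I$, in such a way that for some constants $k_1$, $K_1$, $C_1$:
\begin{enumerate}
\item $|X|\le k_1+L$ and $\PP(\varepsilon L\ge1)>0$;
\item given $(I,\varepsilon)$, the variable $X$ is uniform on $I$ if $\varepsilon=1$, and in all cases $\PP(X=x\mid I,\varepsilon)\le K_1/(L+1)$;
\item if $(I_i,\varepsilon_i,X_i)$ are independent copies of $(I,\varepsilon,X)$ and
\[
\sigma_n=\Big(1+\sum_{i=1}^n\varepsilon_iL_i^2\Big)^{1/2},
\]
then
\begin{equation}\label{key}
\E\,h(\sigma_n)\le\frac{C_1}{n+1}\qquad\text{for all }n\ge0 .
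\end{equation}
\end{enumerate}
If $\mu$ is unimodal with mode $0$, we can take $k_1=0$, $K_1=1$ and $C_1=4$.
\end{prop}

\begin{proof}
In the general case we may assume that $k_0\ge1$. Put $u(k)=\mu(k)$ for $|k|<k_0$, $u(k)=\sup_{j\ge k}\mu(j)$ for $k\ge k_0$, and $u(k)=\sup_{j\le k}\mu(j)$ for $k\le-k_0$. Then $\mu\le u\le K\mu$. For an interval $I$, let $w_I$ be the Lebesgue measure of the set of $t>0$ for which $I$ is a maximal interval in $\{u>t\}$. Then $u=\sum_Iw_I\one_I$. Since $u$ is monotone on both tails, every $I$ with $w_I>0$ meets $[-k_0,k_0]$. At least one of these intervals has positive length, by the condition on the support.

Let $\gamma=\mu/u\in[1/K,1]$ on the support of $\mu$. Choose $I$ with probability $w_I\sum_{x\in I}\gamma(x)$, and then choose $X\in I$ with probability proportional to $\gamma$. The law of $X$ is $\mu$, and $|X|\le k_0+L$. Moreover
\[
\frac1{K(L+1)}\le\PP(X=x\mid I)\le\frac K{L+1},\qquad x\in I .
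\]
With $\theta=1/(2K)$, this conditional law is the sum of $\theta$ times the uniform law on $I$ and $1-\theta$ times a law bounded by $2K/(L+1)$. Let $\varepsilon=1$ indicate the first component. This proves Items (1) and (2), with $k_1=k_0$ and $K_1=2K$. If $\mu$ is unimodal with mode $0$, we take $u=\mu$. Then every $I$ contains $0$ and $X$ is uniform on $I$, so we can take $\theta=K_1=1$ and $k_1=0$.

Now we prove Item (3). For $r\ge1$ we have
\[
h(r)\le\frac{2k_1^2}{r^2}+2\,\E[1\wedge L^2/r^2],\qquad \frac{\PP(L\ge1)}{r^2}\le\E[1\wedge L^2/r^2].
\]
Since $1\wedge x\le2x/(1+x)$ for $x\ge0$, and $\varepsilon$ is independent of $L$, it follows that
\begin{equation}\label{hbound}
h(r)\le C_1\,\E\Big[\frac{\varepsilon L^2}{r^2+\varepsilon L^2}\Big],\qquad C_1=\frac4\theta\Big(1+\frac{k_1^2}{\PP(L\ge1)}\Big).
\end{equation}
Apply \eqref{hbound} with $r=\sigma_n$ and the independent pair $(\varepsilon_{n+1},L_{n+1})$. By exchangeability,
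\[
\E\,h(\sigma_n)\le C_1\,\E\Big[\frac{\varepsilon_{n+1}L_{n+1}^2}{\sigma_{n+1}^2}\Big]=\frac{C_1}{n+1}\,\E\Big[\frac{\sigma_{n+1}^2-1}{\sigma_{n+1}^2}\Big]\le\frac{C_1}{n+1}. \qedhere
\]
\end{proof}

\begin{te}\label{main}
Let $\mu$ be a probability on $\Z$ with almost monotone tails. Then the following are equivalent:
\begin{enumerate}
\item\label{ibar} $\mu$ has bounded angular ratio;
\item\label{idrift} there is $B\ge1$ such that
\begin{equation}\label{drift}
|M(r)|\le B\,r\,h(r)\qquad\text{for all }r\ge1;
\end{equation}
\item\label{iritt} $\mu$ has the Ritt property \eqref{ritt};
\item\label{imaj} for every integer $m\ge0$,
\[
D_m:=\sup_{n\ge0}\,(n+1)^mN\big((\mu-\delta_0)^m*\mu^n\big)<\infty;
\]
\item\label{ierg} for every invertible measure preserving map $\tau$ of a probability space and every $f\in L^1$, the averages $\mu^n(\tau)f$ converge almost everywhere.
\end{enumerate}
In this case the limit in Item \eqref{ierg} is the conditional expectation of $f$ given the invariant sets. Furthermore, on any $\sigma$-finite measure space,
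\begin{equation}\label{pointwise}
\sup_{n\ge0}\,(n+1)^m\big|\big((\mu-\delta_0)^m*\mu^n\big)(\tau)f\big|\le D_m\,\mathcal Mf ,
\end{equation}
so all these maximal operators are of weak type $(1,1)$. If $\mu$ is unimodal with mode $0$, then $D_m$ is bounded in terms of $B$ and $m$ alone.
\end{te}

\begin{proof}
In this proof $C$ denotes constants that depend only on $B$, $k_1$, $K_1$ and $C_1$. We write $\Delta_n=\mu^{n+1}-\mu^n$.

First we show that Item \eqref{ibar} implies Item \eqref{idrift}. From \eqref{bar} we get $|\im\varphi|\le A(1-\re\varphi)$. For real $x$ we have
\begin{equation}\label{trig}
1-\cos x\le2(1\wedge x^2),\qquad|\sin x-x\one_{\{|x|\le1\}}|\le1\wedge x^2 .
\end{equation}
Hence $|M(r)|/r\le|\im\varphi(1/r)|+h(r)\le(2A+1)h(r)$.

Next we show that Item \eqref{idrift} implies Item \eqref{iritt}. Telescoping twice gives
\[
\|\delta_x*\rho-\rho-x\nabla\rho\|\le x^2\|\nabla^2\rho\|,\qquad x\in\Z .
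\]
Therefore, for every probability $\rho$ and every $r\ge1$,
\begin{equation}\label{taylor}
\|(\mu-\delta_0)*\rho\|\le2\,\PP(|X|>r)+|M(r)|\,\|\nabla\rho\|+\E\big[X^2\one_{\{|X|\le r\}}\big]\|\nabla^2\rho\| .
\end{equation}
Realize $2n$ steps as in Proposition \ref{decomp}, and split them into two blocks of $n$ steps. Let $\sigma'$ and $\sigma''$ be the copies of $\sigma_n$ formed from the two blocks. Condition on all the pairs $(I_i,\varepsilon_i)$ and on those $X_i$ for which $\varepsilon_i=0$. The two block sums are then independent. Their laws $\rho'$ and $\rho''$ are of the kind described in Proposition \ref{uniform}, with $s=\sigma'$ and $s=\sigma''$. Put $\rho=\rho'*\rho''$ and $r=\sigma'\wedge\sigma''$. Then $\mu^{2n}=\E\rho$, and
\[
\|\nabla\rho\|\le\frac{180}{r},\qquad\|\nabla^2\rho\|\le\|\nabla\rho'\|\,\|\nabla\rho''\|\le\frac{180^2}{r^2}.
\]
By \eqref{drift}, the right-hand side of \eqref{taylor} is at most $Ch(r)\le C(h(\sigma')+h(\sigma''))$. Taking expectations and using \eqref{key}, we get $\|\Delta_{2n}\|\le C/(n+1)$. Since $\|\Delta_n\|$ is nonincreasing,
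\begin{equation}\label{R}
(n+1)\|\Delta_n\|\le R\qquad\text{for all }n\ge0,
\end{equation}
with a constant $1\le R\le C$.

Conversely, suppose that \eqref{R} holds with some $R$. Then $(n+1)|\varphi|^n|1-\varphi|\le R$. Fix $\xi$ and put $\eta=1-|\varphi(\xi)|$. If $\eta=0$, then $\varphi(\xi)=1$. Otherwise take $n=\lfloor1/(2\eta)\rfloor$, so that $|\varphi(\xi)|^n\ge1/2$ and $|1-\varphi(\xi)|\le4R\eta$. Hence Items \eqref{ibar}, \eqref{idrift} and \eqref{iritt} are equivalent.

Next we assume \eqref{drift} and prove Item \eqref{imaj} for $m=0$. Fix $n\ge1$, and let $J$ be the first index at which $L_1,\dots,L_n$ attain their maximum. Put
\[
U=\{i\le n:\varepsilon_i=1\}\cup\{J\},\qquad s=\Big(1+\sum_{i\in U}L_i^2\Big)^{1/2}.
\]
Let $\mathcal G$ be generated by all the pairs $(I_i,\varepsilon_i)$ and by the $X_i$ with $i\notin U$. Given $\mathcal G$, the $X_i$ with $i\in U$ are independent. They are uniform on their intervals, except possibly for $X_J$, whose law is at most $K_1$ times the uniform law on $I_J$. Replace the law of $X_J$ by this uniform law, and call the resulting law of the sum $\rho$. Then $\PP(S_n=\cdot\mid\mathcal G)\le K_1\rho$, and Proposition \ref{uniform} applies to $\rho$ with the scale $s$. The mean $T$ of $\rho$ satisfies $|T-\E[S_n\mid\mathcal G]|\le L_J\le s$. Since $s\ge1$ is $\mathcal G$-measurable, we obtain
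\begin{equation}\label{selfnorm}
N(\mu^n)\le K_1\,\E N(\rho)\le C\Big(1+\E\frac{|S_n|}{s}\Big).
\end{equation}
Split the steps into two blocks, of sizes $n'=\lfloor n/2\rfloor$ and $n''=n-n'$. Denote the block sums by $S'$, $S''$ and the corresponding copies of $\sigma_{n'}$, $\sigma_{n''}$ by $\sigma'$, $\sigma''$. We have $s\ge\sigma''$, and $|X_i|\le k_1+L_J\le(k_1+1)s$ for every $i$. Hence
\[
\frac{|S'|}{s}\le(k_1+1)\sum_{i\le n'}\one_{\{|X_i|>\sigma''\}}+\frac1{\sigma''}\Big|\sum_{i\le n'}X_i\one_{\{|X_i|\le\sigma''\}}\Big| .
\]
The first block is independent of $\sigma''$. Given $\sigma''=r$, the first sum has mean at most $n'h(r)$. The second has mean $n'M(r)$ and variance at most $n'r^2h(r)$. Thus \eqref{drift} gives
\[
\E\frac{|S'|}{s}\le(k_1+1+B)\,n'\,\E h(\sigma'')+\big(n'\,\E h(\sigma'')\big)^{1/2}.
\]
This is at most $C$ by \eqref{key}, because $n'\le n''+1$. The same argument applies to $S''$. Now \eqref{selfnorm} shows that $D_0\le C$.

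Now we treat $m=1$, by interpolation in the manner of Landau's inequality. Put $H=128D_0R$. We prove by induction on $n$ that $(n+1)N(\Delta_n)\le H$. If $n+1<16R$, this follows from $N(\Delta_n)\le2D_0$. Otherwise let $l=\lfloor(n+1)/(16R)\rfloor$, so that $(n+1)/(32R)\le l<n$. We have
\begin{equation}\label{landau}
l\Delta_n=\mu^{n+l}-\mu^n-\sum_{j=1}^{l-1}\ \sum_{k=n}^{n+j-1}(\Delta_{k+1}-\Delta_k).
\end{equation}
Here $\Delta_{k+1}-\Delta_k=\Delta_p*\Delta_q$, with $p=\lfloor k/2\rfloor$ and $q=\lceil k/2\rceil$. Both indices are smaller than $n$, and $p+1,q+1\ge(n+1)/2$. By the first inequality in \eqref{algebra}, together with \eqref{R} and the induction hypothesis,
\[
N(\Delta_p*\Delta_q)\le\frac{16HR}{(n+1)^2}.
\]
The double sum in \eqref{landau} has at most $l^2/2$ terms. Therefore
\[
(n+1)N(\Delta_n)\le\frac{2D_0(n+1)}{l}+\frac{8HRl}{n+1}\le64D_0R+\frac H2=H .
\]
For $m\ge2$ write $(\mu-\delta_0)^m*\mu^n=\Delta_{n_1}*\dots*\Delta_{n_m}$, where $\sum_in_i=n$ and $n_i+1\ge(n+1)/m$. Then \eqref{algebra} gives $D_m\le(4mH)^m$. This proves Item \eqref{imaj} and the statement about the constants. The bound \eqref{pointwise} follows from \eqref{domination}.

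Next we show that Item \eqref{imaj} implies Item \eqref{ierg}. Conditioning as in the proof of \eqref{R} gives $\|\nabla\mu^n\|\le180\,\E[1/\sigma_n]$. This tends to zero, since $\PP(\varepsilon L\ge1)>0$. Hence $\mu^n(\tau)(g\circ\tau-g)\to0$ uniformly for bounded $g$, while $\mu^n(\tau)$ fixes the invariant functions. Sums of functions of these two kinds are dense in $L^1$. The weak type inequality given by \eqref{pointwise} with $m=0$ extends the convergence, with the stated limit, to all of $L^1$.

Finally we use Losert's theorem \cite{Losert99,Losert01}: if a strictly aperiodic probability on $\Z$ does not have bounded angular ratio, then there are an invertible probability preserving map $\tau$ and a bounded function $f$ for which $\mu^n(\tau)f$ diverges on a set of positive measure. This shows that Item \eqref{ierg} implies Item \eqref{ibar}.
\end{proof}

\begin{os}
Condition \eqref{drift} also appears in the theory of self-normalized sums. Griffin \cite{Griffin} showed that its form for large $r$ characterizes tightness of the Student $t$-statistic. The estimate of $\E[|S_n|/s]$ above is a variant of the sufficiency half of that result.
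\end{os}

\begin{os}
For the Ritt property only a part of $\mu$ has to be regular. Suppose that $\mu\ge c\mu_0$, where $c>0$ and $\mu_0$ has almost monotone tails. Suppose also that $\mu\{|k|>r\}\le C\mu_0\{|k|>r\}$ for all $r\ge0$. With probability $c$ draw $(I,\varepsilon,X)$ as in Proposition \ref{decomp} for $\mu_0$. Otherwise draw $X$ from the remainder, and put $I=\{X\}$ and $\varepsilon=0$. The function $h$ of $\mu$ is at most $C$ times that of $\mu_0$, so \eqref{hbound} and \eqref{key} remain valid with another constant. Hence Items \eqref{ibar}, \eqref{idrift} and \eqref{iritt} are equivalent for $\mu$, by the same proof.
\end{os}

\subsection{Subordinated operators}

A power bounded operator $S$ on a Banach space is called a Ritt operator if $\sup_nn\|S^{n+1}-S^n\|<\infty$. Dungey \cite{Dungey} studied the laws on $\{0,1,2,\dots\}$ that turn every power bounded operator into a Ritt operator. For completely monotone weights they were characterized in \cite{GT18}, see also \cite{Cuny}. The next result needs only monotonicity.

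\begin{coro}\label{subord}
Let $\mu$ be a probability on $\{0,1,2,\dots\}$ with almost monotone tails. The operator $\sum_k\mu(k)T^k$ is Ritt for every power bounded operator $T$ on every Banach space if and only if, for some $C<\infty$,
\begin{equation}\label{onesided}
\sum_{k\le r}k\,\mu(k)\le C\,r\sum_{k>r}\mu(k)\qquad\text{for all }r\ge1 .
\end{equation}
\end{coro}

\begin{proof}
We have $\|\sum_ka(k)T^k\|\le\|a\|\sup_k\|T^k\|$, with equality for the right shift on $\ell^1$. So the operator property is equivalent to \eqref{ritt}, and hence to \eqref{drift}. Since $\PP(X>r)\le h(r)$, condition \eqref{onesided} implies \eqref{drift}. Conversely, apply \eqref{drift} at $s=2Br$. As $X\ge0$,
\[
M(r)\le M(s)\le B\,s\,h(s)\le\tfrac12M(r)+2B^2r\,\PP(X>r),
\]
which gives \eqref{onesided}.
\end{proof}

\section{L\'evy processes}

In this section we prove the analogue of \eqref{ritt} in continuous time and in any dimension. Let $X_t$ be a L\'evy process in $\R^d$ with laws $\mu_t$. Then $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where
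\[
\psi(\xi)=-ib\cdot\xi+\tfrac12\,\xi\cdot Q\xi+\int\big(1-e^{i\xi\cdot x}+i\xi\cdot x\one_{\{|x|\le1\}}\big)\nu(dx),
\]
see \cite{Sato}. We write $P_tf(x)=\E f(x+X_t)$, and $\mathcal A$ for the generator. The norm $\|\cdot\|$ of a measure is its total variation. We make the following assumption on the L\'evy measure.
\begin{enumerate}
\item[A)] There are $K\ge1$ and $\alpha>0$ such that $K^{-1}\nu_0\le\nu\le K\nu_0$, where
\[
\nu_0(E)=\int_{\mathbb S^{d-1}}\int_0^\infty\one_E(r\omega)\,r^{\alpha-1}k(\omega,r)\,dr\,\lambda(d\omega).
\]
Here $\lambda$ is a finite measure on the sphere, and $k\ge0$ is measurable, and nonincreasing and right-continuous in $r$.
\end{enumerate}
Thus $\nu_0$ is $\alpha$-unimodal in the sense of Olkin and Savage \cite{OS}. In polar coordinates $z=s\omega$, put $\Lambda(dz)=\alpha^{-1}s^\alpha(-d_sk(\omega,s))\lambda(d\omega)$. Since $\nu_0$ is a L\'evy measure, $k(\omega,\infty)=0$ for $\lambda$-almost every $\omega$, and Fubini's theorem gives
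\begin{equation}\label{mixture}
\nu_0(E)=\int\int_0^1\one_E(uz)\,\alpha u^{\alpha-1}\,du\,\Lambda(dz).
\end{equation}
In particular $\Lambda$ is a L\'evy measure.

\begin{te}\label{levy}
Assume {\rm A)}, and let $\kappa\in\{0,1\}$. Then the following are equivalent:
\begin{enumerate}
\item\label{lsector} for some $A<\infty$ we have $|\im\psi|\le A(\kappa+\re\psi)$ on $\R^d$;
\item\label{ltv} for some $R<\infty$ we have
\begin{equation}\label{tv}
\|\mu_t-\mu_s\|\le R\,(t-s)\Big(\frac1s+\kappa\Big),\qquad0<s<t .
\end{equation}
\end{enumerate}
One can take $R=C(1+A)d$, where $C$ depends only on $\alpha$ and $K$. In particular $P_t$ is analytic on $L^1(\R^d)$, or on $C_0(\R^d)$, if and only if Item \eqref{lsector} holds with $\kappa=1$. It is bounded analytic if and only if Item \eqref{lsector} holds with $\kappa=0$.
\end{te}

\begin{proof}
The norm of $P_t-P_s$ on either space equals $\|\mu_t-\mu_s\|$. So \eqref{tv} is equivalent to the bound $\|\mathcal AP_s\|\le R(s^{-1}+\kappa)$. The last two assertions then follow from the usual characterization of analytic semigroups \cite[Theorem II.4.6]{EN}, applied to $e^{-\kappa t}P_t$.

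First assume Item \eqref{ltv}. Taking Fourier transforms and letting $t\downarrow s$ gives $|\psi|e^{-s\re\psi}\le R(s^{-1}+\kappa)$. Choose $s=1/(\kappa+\re\psi)$, or let $s\to\infty$ if the denominator vanishes. This proves Item \eqref{lsector}.

Now assume Item \eqref{lsector}. Adding a small multiple of the identity to $Q$ preserves this assumption, with the same $A$. The total variation norm is lower semicontinuous under weak convergence. Hence we may assume that $Q$ is positive definite.

We begin by constructing the random scale, which is now a matrix. Let $g(u)=4\sin^2(2\pi u)$ on $[1/2,1]$. This is a probability density that vanishes at both endpoints, and $\int(g')^2/g=16\pi^2$. Put $c=\alpha(1\wedge2^{1-\alpha})/(4K)$, and note that $c\le1$. By \eqref{mixture}, $\nu$ dominates the image of $c\,\Lambda(dz)g(u)du$ under $(z,u)\mapsto uz$. Fix $t>0$. By the L\'evy--It\^o decomposition, $X_t$ can be realized as the sum of three independent terms. The first is $(tQ)^{1/2}G$, with $G$ standard Gaussian. The second is the compensated sum of the jumps $V_iZ_i$, where $Z=(Z_i)$ is a Poisson process of intensity $tc\Lambda$ and the $V_i$ are independent marks with density $g$. The third carries the remaining jumps and the drift. Put
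\[
\Gamma=tQ+\sum_iZ_iZ_i^{\top}.
\]
The sum converges almost surely, because $\Lambda$ is a L\'evy measure.

Next we prove a conditional gradient estimate, by integration by parts in the jump sizes, a method that goes back to Bismut \cite{Bismut}. For $f\in C_b^\infty(\R^d)$ let $Tf(x)=\E[f(x+X_t)\mid Z]$. We claim that
\begin{equation}\label{grad}
\|\partial_vTf\|_\infty\le4\pi\,(v\cdot\Gamma^{-1}v)^{1/2}\,\|f\|_\infty,\qquad v\in\R^d .
\end{equation}
Define $\Gamma_m$ like $\Gamma$, using only the finitely many $Z_i$ with $|Z_i|>1/m$. In this paragraph all sums run over these points. Given $Z$, we have $X_t=(tQ)^{1/2}G+\sum V_iZ_i+Y_m$, where $G$, these $V_i$, and $Y_m$ are independent. With $\eta=\Gamma_m^{-1}v$ we have $v=tQ\eta+\sum(Z_i\cdot\eta)Z_i$. Integrating by parts in $G$ and in the $V_i$ gives
\[
\partial_vTf(x)=\E\Big[f(x+X_t)\Big(G\cdot(tQ)^{1/2}\eta-\sum(Z_i\cdot\eta)\frac{g'(V_i)}{g(V_i)}\Big)\,\Big|\,Z\Big].
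\]
The terms in the inner bracket are conditionally independent and centered. Their total variance is at most $16\pi^2\,\eta\cdot\Gamma_m\eta=16\pi^2\,v\cdot\Gamma_m^{-1}v$. Apply the Cauchy--Schwarz inequality and let $m\to\infty$ to get \eqref{grad}.

Next we prove the analogue of \eqref{key}. For a positive definite matrix $W$ put
\[
\mathfrak h(W)=\tr(QW)+\int(1\wedge x\cdot Wx)\,\nu(dx).
\]
If $a=z\cdot\Gamma^{-1}z$, then $z\cdot(\Gamma+zz^\top)^{-1}z=a/(1+a)\ge(1\wedge a)/2$. This is the leave-one-out formula for leverages in linear regression. By A), \eqref{mixture} and the Mecke equation \cite[Theorem 4.1]{LP},
\begin{align*}
t\,\E\int(1\wedge x\cdot\Gamma^{-1}x)\,\nu(dx)&\le2Kt\,\E\int z\cdot(\Gamma+zz^\top)^{-1}z\,\Lambda(dz)\\
&=\frac{2K}{c}\,\E\sum_iZ_i\cdot\Gamma^{-1}Z_i .
\end{align*}
Since $\tr(tQ\Gamma^{-1})+\sum_iZ_i\cdot\Gamma^{-1}Z_i=\tr(\Gamma\Gamma^{-1})=d$, we conclude that
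\begin{equation}\label{keyd}
\E\,\mathfrak h(\Gamma^{-1})\le\frac{2Kd}{ct}.
\end{equation}

Finally we estimate the generator. Let $(T',\Gamma')$ and $(T'',\Gamma'')$ be independent copies of $(T,\Gamma)$. For $f\in C_c^\infty(\R^d)$ with $\|f\|_\infty\le1$, put $F=T'T''f$. Then $P_{2t}f=\E F$ and $\mathcal AP_{2t}f=\E\,\mathcal AF$. Let $W=(\Gamma')^{-1}+(\Gamma'')^{-1}$ and $q(x)=x\cdot Wx$. The operators $T'$ and $T''$ commute with derivatives, so \eqref{grad} gives
\begin{equation}\label{derivs}
\|\partial_vF\|_\infty\le4\pi\,q(v)^{1/2},\qquad\|\partial_v^2F\|_\infty\le16\pi^2q(v).
\end{equation}
Truncate the jumps on the ellipsoid $\{q\le1\}$ instead of the unit ball. This changes the drift to $\beta=b+\int x(\one_{\{q(x)\le1\}}-\one_{\{|x|\le1\}})\nu(dx)$. Writing $Q=\sum_jv_jv_j^\top$, we have
\[
\mathcal AF=\partial_\beta F+\frac12\sum_j\partial_{v_j}^2F+\int\big(F(\cdot+x)-F-\one_{\{q(x)\le1\}}\partial_xF\big)\nu(dx).
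\]
Since $\sum_jq(v_j)=\tr(QW)$, Taylor's formula and \eqref{derivs} yield
\begin{equation}\label{gen}
\|\mathcal AF\|_\infty\le4\pi\,q(\beta)^{1/2}+8\pi^2\,\mathfrak h(W).
\end{equation}
To bound $q(\beta)$, take $\xi=W^{1/2}e$ with $|e|=1$. Then $(\xi\cdot x)^2\le q(x)$ and $\xi\cdot Q\xi\le\tr(QW)$. Using \eqref{trig}, and $|\sin|\le1$ on $\{q>1\}$, we get $\re\psi(\xi)\le2\mathfrak h(W)$ and $|\im\psi(\xi)+\beta\cdot\xi|\le\mathfrak h(W)$. Item \eqref{lsector} and the supremum over $e$ now give
\[
q(\beta)^{1/2}\le(2A+1)\,\mathfrak h(W)+A\kappa .
\]
The function $\mathfrak h$ is subadditive. Hence \eqref{gen} and \eqref{keyd} show that
\[
\|\mathcal AP_{2t}f\|_\infty\le C(1+A)\Big(\frac dt+\kappa\Big).
\]
Integrating in time and taking the supremum over $f$ proves \eqref{tv}.
\end{proof}

\begin{os}
On $L^2(\R^d)$ the sector condition characterizes analyticity for every L\'evy process, by Plancherel's theorem. Theorem \ref{levy} says that under A) analyticity on $L^2$ implies analyticity on $L^1$. Some dependence of $R$ on $d$ is unavoidable: for Brownian motion $t\|\partial_t\mu_t\|=\frac12\E\big||G|^2-d\big|$, which is of order $\sqrt d$.
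\end{os}

\section{Examples}

We end with some classes of laws for which the hypotheses can be checked by inspection.

\begin{ex}
Suppose that $\mu(k)\asymp|k|^{-1-\beta}$ for large $|k|$, where $0<\beta<2$. Only the order of magnitude is assumed, so $\mu$ need not lie in a domain of attraction. The tails are almost monotone, and $h(r)\asymp r^{-\beta}$. By \eqref{drift}, the conclusions of Theorem \ref{main} always hold if $\beta<1$. For $\beta=1$ they hold if and only if $M(r)$ is bounded. For $\beta>1$ they hold if and only if $\E X=0$.
\end{ex}

\begin{ex}
Let $\mu$ be carried by the positive integers, with $\mu(k)\asymp1/(k\log^2k)$ for large $k$. This law has no moment of positive order. We have $\PP(X>r)\asymp1/\log r$ and $M(r)\asymp r/\log^2r$ for large $r$, so \eqref{onesided} holds. Hence $\sum_k\mu(k)T^k$ is Ritt for every power bounded $T$, and $\mu^n(\tau)f$ converges almost everywhere for every $f\in L^1$.
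\end{ex}

\begin{ex}
The L\'evy measure of a selfdecomposable law in $\R^d$ has radial densities $k_\omega(r)/r$ with $k_\omega$ nonincreasing \cite[Theorem 15.10]{Sato}. So it satisfies A) with $\alpha=K=1$. A L\'evy density that is nonincreasing along rays satisfies A) with $\alpha=d$ and $K=1$. For a symmetric process $\psi$ is real. Therefore every symmetric selfdecomposable process and every isotropic unimodal L\'evy process has a bounded analytic semigroup on $L^1(\R^d)$, and the constant in \eqref{tv} depends only on $d$. No scaling condition on $\psi$ is needed, and the laws $\mu_t$ may be singular or have unbounded densities.
\end{ex}

\begin{ex}
Let $X_t$ be a subordinator with Bernstein function $\Phi$, so that $\psi(\xi)=\Phi(-i\xi)$. Carasso and Kato \cite{CK} studied the functions $\Phi$ for which the subordinated semigroup $\int_0^\infty T_s\,\mu_t(ds)$ is analytic for every bounded $C_0$-semigroup $T_s$ on every Banach space. They showed that a sector condition is necessary. Gomilko and Tomilov \cite{GT15} proved that it is sufficient when the L\'evy density is completely monotone. Suppose only that the L\'evy density is nonincreasing, or more generally that A) holds. Then Theorem \ref{levy} shows that $\Phi$ has this property if and only if
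\[
|\im\Phi(i\xi)|\le A\big(1+\re\Phi(i\xi)\big),\qquad\xi\in\R,
\]
for some $A<\infty$. Indeed, \eqref{tv} passes to the subordinated semigroup with the factor $\sup_s\|T_s\|$, and necessity follows by taking for $T_s$ the translations on $L^1(\R)$.
\end{ex}

\end{document}
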